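\documentclass{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
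\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Sub}{Sub}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{The exact range of higher smooth duals of induced representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be any $p$-adic Lie group, $H$ any closed subgroup, and $V\neq 0$ a finite-dimensional smooth representation of $H$ in characteristic $p$. We determine all degrees $i$ in which Kohlhaase's higher smooth dual $S^i(\ind_H^G V)$ is nonzero. They form an interval, independent of $V$, which starts at $\dim(G/H)$ and ends at the largest codimension of a Chabauty limit of conjugates of $H$. For a compact open subgroup $K$ of a connected reductive group the interval is $[0,\dim(G/P)]$, with $P$ a minimal parabolic. Thus Sorensen's vanishing bound is sharp for every weight, and his three questions about it are settled. In the reductive case we also compute the representations $S^i(\ind_K^G V)$, up to a finite filtration, from the cohomology of unipotent radicals. The proofs rest on a continuity property of the cohomology of pro-$p$ groups of bounded rank.
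\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $G$ be a $p$-adic Lie group and $E$ a field of characteristic $p$. On smooth $E$-representations of $G$ the contragredient functor is in general not exact, and it kills many representations of interest. Kohlhaase \cite{Koh17} remedied this by introducing higher smooth duals $S^i$, which Schneider and Sorensen \cite{SS23} identified with the cohomology of a duality functor on the derived category. The degrees in which $S^i(\pi)$ is nonzero measure the size of $\pi$. For admissible $\pi\neq 0$, for instance, the largest of them is the canonical dimension. The basic non-admissible representations are the compact inductions, and in this paper we find all of these degrees for them. Dimensions of groups are always taken over $\Q_p$.

Kohlhaase showed that $S^i$ kills the compact induction of a Serre weight of $\GL_2(\Q_p)$ when $i>1$, see \cite[Thm.~5.11]{Koh17}. Sorensen \cite[Thm.~1.1]{Sor19} extended this to an unramified reductive group $G$ with Borel subgroup $B$ and hyperspecial subgroup $K$: for finite-dimensional $V$ one has
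\begin{equation}\label{old}
S^i(\ind_K^G V)=0 \qquad \text{for } i>\dim(G/B).
\end{equation}
He left open whether the bound is attained, and expected the answer to depend on $V$. Schneider and Sorensen \cite[Thm.~1.2]{SS24} then treated any connected reductive group, with minimal parabolic $P$. For the trivial representation of a uniform principal congruence subgroup $K_m$ they proved that $S^i(\ind_{K_m}^G E)\neq 0$ exactly when $0\leq i\leq \dim(G/P)$. Their vanishing statement passes to other $K$ and $V$ by d\'evissage. Their non-vanishing statement does not say which constituents of $\ind_{K_m}^K E$ contribute. For a general $p$-adic Lie group of dimension $d$ there is a result in degree $d$. A criterion from \cite{SS24}, combined with an argument of Caprace recorded by Ophir and Sorensen \cite[Rem.~3.2, Prop.~7.1]{OS24}, shows that $S^d(\ind_K^G E)=0$ if and only if no Chabauty limit of conjugates of $K$ is discrete.

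Our main result contains all of these statements. For a closed subgroup $H\subset G$ put
$$
b(G/H)=\max\big\{\dim(G/L): L\in \overline{\{g^{-1}Hg: g\in G\}}\big\},
$$
where the closure is taken in the Chabauty space of closed subgroups of $G$.

\begin{thm}\label{main}
Let $G$ be a $p$-adic Lie group, $H\subset G$ a closed subgroup, and $V\neq 0$ a finite-dimensional smooth $E$-representation of $H$. Then
$$
S^i(\ind_H^G V)\neq 0 \quad\Longleftrightarrow\quad \dim(G/H)\leq i\leq b(G/H).
$$
\end{thm}

When $G$ is linear and $H$ is compact, $b(G/H)$ can be read off from the adjoint action (Proposition \ref{linear}). For reductive groups the outcome is as follows.

\begin{cor}\label{red}
Let $G$ be the group of $F$-points of a connected reductive group over a finite extension $F/\Q_p$. Let $P$ be a minimal parabolic subgroup, with unipotent radical $U$, and let $H$ and $V$ be as in Theorem \ref{main}.
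\begin{enumerate}
\item If $H$ is open and compact modulo the center, then $S^i(\ind_H^G V)\neq 0$ if and only if $0\leq i\leq \dim(G/P)$.
\item If $H$ is compact, then $S^i(\ind_H^G V)\neq 0$ if and only if
$$0\leq i-\dim(G/H)\leq \max_{x\in G}\dim(H\cap xUx^{-1}).$$
\item If $H$ is the group of $F$-points of an algebraic subgroup, then $S^i(\ind_H^G V)\neq 0$ if and only if $i=\dim(G/H)$.
\end{enumerate}
\end{cor}

Part (1) settles the three questions in \cite[Sect.~12]{Sor19}. The first asks for non-vanishing in degree $\dim(G/B)$ for regular weights. The third asks for non-vanishing in degree $\dim(G/Q)$, where $Q$ is the standard parabolic stabilizing the highest weight line of $V$. Both have a positive answer. The second asks whether $S^i(\ind_K^GV)$ vanishes for $i>\dim(G/Q)$, and this fails whenever $Q\neq B$. In particular the assertion in \cite[Rem.~11.2]{Sor19}, that $S^i(\ind_K^G E)=0$ for all $i>0$, is incorrect unless $G$ is a torus. We locate the problem in Remark \ref{trivial}.

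For a compact open subgroup $K$ of a reductive group $G$ we can also describe the duals themselves. Let $\QQ$ be a set of representatives for the finitely many $K$-conjugacy classes of parabolic subgroups, $G$ included. For each $Q\in\QQ$ choose a Levi decomposition $Q=M_QU_Q$, with opposite parabolic $\bar Q=M_Q\bar U_Q$, and let $K_Q$ be the image of $K\cap Q$ in $M_Q$. In Section \ref{infinity} we define a lattice $\Lambda_Q$ in the center of $M_Q$, and a space $\EE_Q$ of germs at infinity of functions $\Lambda_Q\to E$. The group
$$
J_Q=(\Lambda_Q\times K_Q)\ltimes \bar U_Q
$$
acts on $H^i(K\cap U_Q,\check V)\otimes_E\EE_Q$. Here $K_Q$ acts on the first factor, $\Lambda_Q$ acts on the second by translation, and $\bar U_Q$ acts trivially.

\begin{thm}\label{structure}
Let $G$ be as in Corollary \ref{red}, $K$ any compact open subgroup, and $V$ a finite-dimensional smooth representation of $K$. For every $i$ there are $G$-subrepresentations
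$$
0=\Fil_{-1}\subset \Fil_0\subset\cdots\subset \Fil_{\dim(G/P)}=S^i(\ind_K^GV)
$$
such that
$$
\Fil_j/\Fil_{j-1}\simeq \bigoplus_{Q\in\QQ,\ \dim U_Q=j}\ind_{J_Q}^G\big(H^i(K\cap U_Q,\check V)\otimes_E \EE_Q\big).
$$
\end{thm}

Only those $Q$ with $\dim U_Q\geq i$ contribute. In the situation of (\ref{old}) the Borel subgroups form a single $K$-conjugacy class and $J_B=\bar B$. The last nonzero dual is then a parabolic induction,
$$
S^{\dim(G/B)}(\ind_K^GV)\simeq \Ind_{\bar B}^G\big(H^{\dim U}(K\cap U,\check V)\otimes_E\EE_B\big).
$$

Here is an outline of the proof of Theorem \ref{main}. Fix a uniform open subgroup $N\subset G$. Mackey theory and Poincar\'e duality express $S^i(\ind_H^GV)$ through the cohomology of the groups $A_g=N\cap g^{-1}Hg$. Its vanishing is a uniformity statement in $g$, so it can be tested along sequences $(g_n)$. Such a sequence produces two limits. As subgroups of $N$ the $A_{g_n}$ have a Chabauty limit $L$, whose dimension may drop. As pro-$p$ groups in their own right, each with its Frattini series, they have a limit $A_\infty$ whose dimension does not drop. The two are related by an exact sequence
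$$
1\longrightarrow \Delta\longrightarrow A_\infty\longrightarrow L\longrightarrow 1.
$$
Appendix \ref{app} shows that cohomology commutes with the second kind of limit. It follows that the contribution of $(g_n)$ to $S^{\dim(G/H)+j}$ is governed by the $j$th cohomology of $\Delta$, with coefficients in a nonzero finite-dimensional representation. This cohomology is nonzero precisely for $0\leq j\leq\dim\Delta$, whatever the coefficients are, which is why $V$ plays no role. In the reductive case we identify $\Delta$ with one of the groups $K\cap U_Q$, and this leads to Theorem \ref{structure}.

Like \cite{Koh17}, \cite{Sor19} and \cite{SS24} we start from the Mackey decomposition and rely on Lazard's theory. Those papers go on to compute restriction maps in the coordinates given by an Iwahori factorization. The group $A_\infty$ replaces this computation, and needs no structure theory. The idea of looking at Chabauty limits comes from Caprace's argument in \cite{OS24}; for parahoric subgroups these limits were described by Guivarc'h and R\'emy \cite{GR06}. Controlling the cohomology of groups of bounded rank through a powerful subgroup of bounded index is an established technique, see for example Symonds \cite{Sym19}. The maps which define the filtration in Theorem \ref{structure} are modeled on the asymptotics maps for complex-valued functions in \cite{BK15} and \cite{SV17}.

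\section{Notation}\label{not}

Throughout, $G$ is a $p$-adic Lie group of dimension $d$. Representations are smooth, with coefficients in $E$ unless we say otherwise, and cohomology is continuous. For a closed subgroup $H$ and a representation $V$ of $H$, we let $\Ind_H^GV$ be the space of functions $f:G\to V$ which satisfy $f(hg)=hf(g)$ and are right invariant under an open subgroup. The group $G$ acts by right translation. The functions with compact support modulo $H$ form the subrepresentation $\ind_H^GV$. We write $\check V$ for the dual of a finite-dimensional $V$, and $V^g$ for $V$ viewed as a representation of $g^{-1}Hg$. By \cite[Sect.~2]{SS23}, Kohlhaase's functors are given by
$$
S^i(\pi)=\varinjlim_N \Ext^i_N(\pi,E),
$$
where $N$ runs over the compact open subgroups and $\Ext_N$ is taken among smooth $N$-representations.

From now on the letter $N$ denotes a \emph{uniform} open pro-$p$ subgroup of $G$, and $N_m=N^{p^m}$. The $N_m$ are normal in $N$ and form a neighborhood basis of $1$. We fix a non-principal ultrafilter $\omega$ on the positive integers. The symbol $\prod_\omega$ denotes an ultraproduct, and ``almost all $n$'' means all $n$ in some set belonging to $\omega$.

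\subsection{Chabauty limits}
The Chabauty space $\Sub(G)$ is compact Hausdorff, and $L\mapsto L\cap N$ is a continuous map from it to the metrizable space $\Sub(N)=\varprojlim_m\Sub(N/N_m)$. Put $A_g=N\cap g^{-1}Hg$, and let $R$ be a set of representatives for $H\backslash G/N$. Every $A_g$ is conjugate under the compact group $N$ to one with $g\in R$. Therefore
\begin{equation}\label{bseq}
b(G/H)=\max\big\{d-\dim L:\ L={\lim}_\omega A_{g_n}\text{ in $\Sub(N)$, for a sequence $(g_n)$ in $R$}\big\}.
\end{equation}

\subsection{Pro-$p$ groups of finite rank}
Let $\CC_d$ be the class of torsion-free pro-$p$ groups of rank at most $d$. We will use the following facts.
\begin{itemize}
\item[(F1)] Closed subgroups of $N$ lie in $\CC_d$. A pro-$p$ group of finite rank has a uniform open subgroup, and dimension is additive in exact sequences of such groups. There is a constant $c(d)$ such that every group in $\CC_d$ has a uniform open subgroup of index at most $p^{c(d)}$. See \cite[3.8, 3.10, 4.3, 4.5, 4.8]{DdSMS}.
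\item[(F2)] If $A$ is uniform, then $H^*(A,\F_p)$ is the exterior algebra on $\Hom(A,\F_p)$. This is due to Lazard \cite{Laz65}, see also \cite[Thm.~5.1.5]{SW00}.
\item[(F3)] A group $A\in\CC_d$ is a Poincar\'e group of cohomological dimension $\dim A$, by \cite{Laz65} and \cite{Ser65}. Its cohomology with finite-dimensional coefficients is finite-dimensional. For every smooth representation $\tau$ there is a natural isomorphism
$$
\Ext^i_A(\tau,E)\simeq \Hom_E\big(H^{\dim A-i}(A,\tau),E\big),
$$
under which restriction to an open subgroup is the transpose of corestriction. See \cite[Sect.~2]{SS23}.
\end{itemize}

\section{Reduction to sequences of conjugates}

Let $H$ and $V$ be as in Theorem \ref{main}, and put $e=\dim(G/H)$. Let $C_m$ be the space of functions $N/N_m\to\F_p$, with $N$ acting by left translation. Tensor products with $C_m$ are taken over $\F_p$.

\begin{lem}\label{mackey}
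For all $j\in\Z$ there are isomorphisms
$$
\Ext^{e+j}_{N_m}(\ind_H^GV,E)\simeq \prod_{g\in R}H^j(A_g,C_m\otimes\check V^g),
$$
under which restriction from $N_m$ to $N_{m+1}$ is induced by the inclusion $C_m\subset C_{m+1}$.
\end{lem}

\begin{proof}
The double cosets $HgN$ are open, so the restriction of $\ind_H^GV$ to $N$ is the direct sum of the representations $\tau_g=\Ind_{A_g}^NV^g$ for $g\in R$. The functor $\Ext_{N_m}(-,E)$ turns this sum into a product. By (F3) the factor indexed by $g$ is the linear dual of $H^k(N_m,\tau_g)$, where $k=d-e-j=\dim H-j$. Two applications of Shapiro's lemma and the projection formula give
$$
H^k(N_m,\tau_g)\simeq H^k(N,C_m\otimes\tau_g)\simeq H^k(A_g,C_m\otimes V^g).
$$
Here corestriction from $N_{m+1}$ to $N_m$ corresponds to the map $C_{m+1}\to C_m$ which sums along fibers. Now apply (F3) to $A_g$, which has dimension $\dim H$. The standard pairing makes $C_m$ self-dual, so the dual of the last group is $H^j(A_g,C_m\otimes\check V^g)$. The transpose of summation along fibers is the inclusion.
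\end{proof}

\begin{lem}\label{test}
For each $g\in R$ let $(D_{g,m})_{m\geq 0}$ be a direct system of finite-dimensional vector spaces. The following are equivalent.
\begin{enumerate}
\item $\varinjlim_m\prod_{g\in R}D_{g,m}=0$.
\item For every $m$ there is an $m'\geq m$ such that $D_{g,m}\to D_{g,m'}$ is zero for all $g$.
\item $\varinjlim_m\prod_\omega D_{g_n,m}=0$ for every sequence $(g_n)$ in $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Clearly (2) implies (1) and (3). Suppose (2) fails for some $m$. Choose $g_n\in R$ and $\xi_n\in D_{g_n,m}$ with nonzero image in $D_{g_n,m+n}$. Then $(\xi_n)$ is nonzero in the direct limit in (3). To contradict (1), pass to a subsequence along which the $g_n$ are either distinct or constant. If they are distinct, the $\xi_n$ are the nonzero components of an element of $\prod_gD_{g,m}$ which survives in the limit. If they all equal $g$, the kernels of $D_{g,m}\to D_{g,m'}$ form an increasing chain of proper subspaces of a finite-dimensional space. Any vector outside their union survives.
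\end{proof}

\section{The contribution of a single sequence}

\begin{lem}\label{nogap}
Let $\Delta\in\CC_d$, and let $X\neq 0$ be a finite-dimensional smooth representation of $\Delta$ over a field of characteristic $p$. Then $H^j(\Delta,X)\neq 0$ if and only if $0\leq j\leq\dim\Delta$.
\end{lem}

\begin{proof}
By (F3) the cohomology vanishes above degree $\dim\Delta$. In that degree it is right exact, and nonzero on the trivial representation. Since $\Delta$ is pro-$p$, the trivial representation is a quotient of $X$. Hence $H^{\dim\Delta}(\Delta,X)\neq 0$.

Let $X\to I^\bullet$ be a minimal injective resolution. The socle of $I^j$ is $(I^j)^\Delta$, and the differentials kill the socles, so $H^j(\Delta,X)=(I^j)^\Delta$. If this vanishes for some $j\geq 0$, then $I^j=0$, and by minimality all later terms vanish too. This forces $j>\dim\Delta$.
\end{proof}

\begin{prop}\label{stalk}
Let $(g_n)$ be a sequence in $R$ and $L=\lim_\omega A_{g_n}$. Then
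$$
\varinjlim_m{\prod}_\omega H^j(A_{g_n},C_m\otimes \check V^{g_n})\neq 0\quad\Longleftrightarrow\quad 0\leq j\leq \dim H-\dim L.
$$
\end{prop}

\begin{proof}
Let $A_\infty$ be the limit group of the sequence $(A_{g_n})$, as constructed in Appendix \ref{app}. By Corollary \ref{dim} it lies in $\CC_d$ and has dimension $\dim H$. By property (L3) of the appendix, the inclusions $A_{g_n}\subset N$ induce a continuous homomorphism $\rho:A_\infty\to N$ with image $L$. Its kernel $\Delta$ lies in $\CC_d$ and has dimension $\dim H-\dim L$.

The ultraproduct $X=\prod_\omega\check V^{g_n}$ is a smooth representation of $A_\infty$ over the field $\prod_\omega E$, of dimension $\dim_EV$. Since $C_m$ is finite we have $\prod_\omega(C_m\otimes\check V^{g_n})=C_m\otimes X$, where $A_\infty$ acts on $C_m$ through $\rho$. By Theorem \ref{cont} the direct limit in the statement is
$$
\varinjlim_m H^j(A_\infty,C_m\otimes X)=H^j\big(A_\infty,C^\infty(N,\F_p)\otimes X\big).
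$$
The projection $N\to L\backslash N$ has a continuous section. As a representation of $A_\infty$, the space $C^\infty(N,\F_p)$ is therefore a nonempty direct sum of copies of $C^\infty(L,\F_p)\simeq\Ind_\Delta^{A_\infty}\F_p$. By Shapiro's lemma the group above is a nonempty direct sum of copies of $H^j(\Delta,X)$. Now apply Lemma \ref{nogap}.
\end{proof}

\section{Proof of the main theorem}

Apply Lemma \ref{test} to the spaces $D_{g,m}=H^j(A_g,C_m\otimes\check V^g)$, which are finite-dimensional by (F3). By Lemma \ref{mackey} and Proposition \ref{stalk}, the space $S^{e+j}(\ind_H^GV)$ is nonzero if and only if
$$
0\leq j\leq \dim H-\dim L
$$
for some limit $L=\lim_\omega A_{g_n}$. Since $e+\dim H=d$, this says that $e\leq e+j\leq d-\dim L$. In view of (\ref{bseq}), Theorem \ref{main} follows. \qed

\begin{rem}\label{comm}
Condition (2) of Lemma \ref{test} gives a little more. For $i$ outside the interval in Theorem \ref{main}, the restriction map $\Ext^i_N(\ind_H^GV,E)\to\Ext^i_{N_m}(\ind_H^GV,E)$ is zero for large $m$. Also, Theorem \ref{main} and induction in stages show that $b(G/H')=b(G/H)$ if $H'$ is open of finite index in $H$. In particular $b(G/K)$ is the same for all compact open subgroups $K$.
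\end{rem}

\section{Computing the upper endpoint}\label{compute}

\subsection{Linear groups}
Suppose $G$ is a closed subgroup of $\GL_\ell(\Q_p)$, and let $\fh\subset\fg\subset M_\ell(\Q_p)$ be the Lie algebras of $H$ and $G$. Fix a large integer $a$ and put $\fn=\fg\cap p^aM_\ell(\Z_p)$. Then $N=G\cap(1+p^aM_\ell(\Z_p))$ is uniform, and the matrix exponential is an analytic isomorphism $\fn\to N$. It carries $\fh_0=\fh\cap\fn$ onto $H\cap N$.

Let $h=\dim H$. For each $g\in G$, the elementary divisor theorem gives a basis $Y_1,\ldots,Y_h$ of $\fh_0$, part of a basis $X_1,\ldots,X_h$ of $\fn$, and integers $a_1(g)\geq\cdots\geq a_h(g)$, such that
\begin{equation}\label{eldiv}
\Ad(g^{-1})Y_k=p^{a_k(g)}X_k.
\end{equation}

\begin{prop}\label{linear}
Let $G$ be a closed subgroup of $\GL_\ell(\Q_p)$.
\begin{enumerate}
\item If $H$ is compact, then $b(G/H)-\dim(G/H)$ is the number of indices $k$ with $\sup_{g}a_k(g)=\infty$.
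\item If $H$ is cut out in $G$ by polynomial equations, then $b(G/H)=\dim(G/H)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Remark \ref{comm} we may assume $H=\exp\fh_0$. The series $\exp$ and $\log$ commute with conjugation, so
$$
A_g=\exp\big(\fn\cap\Ad(g^{-1})\fh_0\big)=\exp\Big(\bigoplus_k p^{\max\{a_k(g),0\}}\Z_pX_k\Big).
$$
Along a sequence $(g_n)$ the vectors $X_k$ have $\omega$-limits which are again part of a basis of $\fn$. Hence $h-\dim\lim_\omega A_{g_n}$ is the number of $k$ with $\lim_\omega a_k(g_n)=+\infty$. Since the $a_k$ are ordered, the maximum of this number over all sequences is as stated.

(2) Let $X\in\fn\cap\Ad(g^{-1})\fh$. An equation of $g^{-1}Hg$, evaluated at $\exp(tX)$, is a power series in $t$ which converges on $\Z_p$ and vanishes near $0$. So it vanishes at $t=1$, and $\exp X\in A_g$. Thus $A_g$ contains the exponential of a direct summand of $\fn$ of rank $h$, and the same holds for any limit of such groups. This gives $b(G/H)\leq\dim(G/H)$. The reverse inequality is trivial.
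\end{proof}

\begin{rem}
Without linearity the adjoint action does not determine $b(G/K)$. Let $G$ be the Heisenberg group over $\Q_p$ modulo the subgroup $\Z_p$ of its center, and let $K\simeq\Z_p^2$ be the image of the integral points. The adjoint action is trivial. However the groups $K\cap g^{-1}Kg$ are the lattices $\{(u,v)\in\Z_p^2: xv-yu\in\Z_p\}$ with $x,y\in\Q_p$, so $b(G/K)=1$.
\end{rem}

\subsection{Reductive groups}
From here to the end of Section \ref{asym}, $G$ is as in Corollary \ref{red} and $\varpi$ is a uniformizer of $F$. Weil restriction makes $G$ a closed subgroup of some $\GL_\ell(\Q_p)$. Gothic letters denote Lie algebras. Choose a maximal split torus in $P$. Let $\Lambda^+$ be the set of its points $s=\mu(\varpi)$, with $\mu$ a cocharacter, such that $|\alpha(s)|\geq 1$ for all roots $\alpha$ in $\fu$. The Cartan decomposition \cite[Thm.~5.2.1]{KP23} implies that
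\begin{equation}\label{cartan}
G=\Omega\Lambda^+\Omega\qquad\text{for some compact subset $\Omega\subset G$.}
\end{equation}
To a sequence $(g_n)$ in $G$ we attach the subspace
$$
\fc(g_n)=\{X\in\fg:\ \text{there are $X_n\to X$ with $\Ad(g_n^{-1})X_n\to 0$}\}.
$$
It can only grow when we pass to a subsequence. If $x_n\to x$ and the $c_n$ stay in a compact set, then
\begin{equation}\label{conj}
\fc(x_ng_nc_n)=\Ad(x)\fc(g_n).
\end{equation}
For $s_n\in\Lambda^+$ the root space decomposition shows that $\fc(s_n)\subset\fu$.

\begin{proof}[Proof of Corollary \ref{red}]
By Theorem \ref{main} we only have to compute $b(G/H)$. Part (3) follows from Proposition \ref{linear}(2).

For (2), suppose that $a_t(g_n)\to\infty$. After passing to a subsequence, the bases of $\fh_0$ in (\ref{eldiv}) converge to a basis whose first $t$ vectors lie in $\fc(g_n)$. By (\ref{cartan}) and (\ref{conj}) we may also assume that $\fc(g_n)\subset\Ad(x)\fu$ for some $x$. Hence $t\leq\dim(\fh\cap\Ad(x)\fu)=\dim(H\cap xUx^{-1})$. Conversely, suppose $\fh\cap\Ad(x)\fu$ has dimension $t\geq 1$. Take $g_n=xs^n$, where $|\alpha(s)|>1$ for all roots in $\fu$. Then $\Ad(g_n^{-1})$ tends to zero on this subspace. For each $n$ the subspace meets the span of $Y_t,\ldots,Y_h$ nontrivially, so $a_t(g_n)\to\infty$. Now use Proposition \ref{linear}(1).

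For (1), let $G^1$ be the intersection of the kernels of $|\chi|$, for all rational characters $\chi$ of $G$. It is open and normal, and contains every compact subgroup. The group $H\cap G^1$ is compact open and has the same groups $A_g$ as $H$. So (2) gives $b(G/H)=\dim U=\dim(G/P)$.
\end{proof}

\begin{rem}\label{trivial}
The argument in \cite[Rem.~11.2]{Sor19} assumes that every homomorphism $K\cap sNs^{-1}\to E$ vanishes on $K\cap sN^ps^{-1}$. Take $K=\GL_2(\Z_p)$, $N=1+p^mM_2(\Z_p)$ and $s=\mathrm{diag}(p^n,1)$ with $n>m\geq 2$. The lower left entry modulo $p$ is then a homomorphism on the first group which is nonzero on the second.
\end{rem}

\section{Going to infinity in a reductive group}\label{infinity}

Fix a compact open subgroup $K$ and a finite-dimensional representation $V$ of $K$. Keep the notation introduced before Theorem \ref{structure}. For $Q\in\QQ$ let $\Lambda_Q$ be the group of elements $\mu(\varpi)$, where $\mu$ is a cocharacter of the maximal split torus in the center of $M_Q$. It is discrete, torsion-free, and cocompact in the center of $M_Q$. In particular $\Lambda_Q\cap K_Q=\{1\}$.

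The \emph{depth} of $z\in\Lambda_Q$ is the minimum of $|\alpha(z)|$ over the weights $\alpha$ of this torus in $\fu_Q$. For $Q=G$ every element has infinite depth. A statement holds \emph{for deep $z$} if it holds for all $z$ of sufficiently large depth. We write $z_n\to\infty$ if the depths tend to infinity. In that case conjugation by $z_n^{-1}$ contracts compact subsets of $U_Q$ to $1$, conjugation by $z_n$ does the same for $\bar U_Q$, and
$$
\fc(z_n)=\fu_Q,\qquad \fc(z_n^{-1})=\bar\fu_Q.
$$
We let $\EE_Q$ be the space of all functions $\Lambda_Q\to E$, modulo those which vanish for deep $z$. Finally, $\pr$ denotes the continuous projection to $M_Q$ from the open subset $\bar U_QM_QU_Q$ of $G$.

\begin{lem}\label{geom}
The following hold.
\begin{enumerate}
\item Every sequence in $G$ has a subsequence of the form $k_nz_nc_n$, where $k_n$ converges in $K$, $c_n$ converges in $G$, and $z_n\to\infty$ in $\Lambda_Q$ for some $Q\in\QQ$.
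\item Let $Q,Q'\in\QQ$. Suppose $z_nc_n=k_nz_n'$, where $z_n\to\infty$ in $\Lambda_Q$, $z_n'\to\infty$ in $\Lambda_{Q'}$, $k_n\to k$ in $K$, and $c_n\to c$ in $G$. Then $Q=Q'$ and $c\in J_Q$.
\item Let $O$ be an open subgroup of $K$ containing $K\cap U_Q$. There are $N$ and $r\geq 1$ with the following property. If $zc=kz'$ with $c\in N$, $k\in K$, and $z,z'\in\Lambda_Q$ of depth at least $r$, then $z=z'$ and $k\in O$. In particular $K\cap zNz^{-1}\subset O$ for such $z$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By (\ref{cartan}) we may assume that the $n$th term lies in $Kxs_n\Omega$, with $x$ fixed and $s_n\in\Lambda^+$. We may also assume that for each simple root $\alpha$ the sequence $|\alpha(s_n)|$ is constant or tends to infinity. The roots of the first kind define a standard parabolic $Q_0$, with Levi subgroup $M_0$. The elements $t_n=s_ns_1^{-1}$ are central in $M_0$ and tend to infinity with respect to $Q_0$. After changing $x$ within $Kx$ we have $xQ_0x^{-1}=Q\in\QQ$. Then $xM_0x^{-1}=uM_Qu^{-1}$ for some $u\in U_Q$, and $xt_nx^{-1}=uz_nu^{-1}$ with $z_n\to\infty$ in $\Lambda_Q$. Hence
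$$
xt_n=z_n\cdot(z_n^{-1}uz_n)u^{-1}x,
$$
and $z_n^{-1}uz_n\to 1$. A further subsequence has the required form.

(2) By (\ref{conj}) we have $\fu_Q=\Ad(k)\fu_{Q'}$. A parabolic subgroup is the normalizer of the Lie algebra of its unipotent radical, so $Q=kQ'k^{-1}$. Thus $Q=Q'$ and $k\in Q$. The same argument, applied to $z_n^{-1}k_n=c_nz_n'^{-1}$, gives $c\in\bar Q$. So $\pr$ is defined near $k$ and near $c$, and $\pr(c_n)=z_n^{-1}z_n'\pr(k_n)$ for large $n$. It follows that $z_n^{-1}z_n'$ converges, and is therefore eventually equal to some $z_0\in\Lambda_Q$. We obtain $\pr(c)=z_0\pr(k)\in\Lambda_QK_Q$, so $c\in J_Q$.

(3) Otherwise there are sequences as in (2), with $Q=Q'$ and $c=1$, such that for each $n$ either $z_n\neq z_n'$ or $k_n\notin O$. The proof of (2) gives $z_0\pr(k)=1$. Hence $z_0=1$ and $k\in K\cap U_Q$. Then $z_n=z_n'$ and $k_n\in O$ for large $n$, a contradiction.
\end{proof}

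The next lemma comes from identifying the group $\Delta$ of Proposition \ref{stalk}.

\begin{lem}\label{detect}
Let $z_n\to\infty$ in $\Lambda_Q$, and let $N$ be any uniform open subgroup. Suppose that for each $n$ we have a class $\xi_n\in H^i(K\cap z_nNz_n^{-1},\check V)$ with nonzero restriction to $K\cap z_nN_nz_n^{-1}$. Then $\xi_n$ has nonzero restriction to $K\cap U_Q$ for almost all $n$.
\end{lem}

\begin{proof}
The groups $A_n=K\cap z_nNz_n^{-1}$ lie in $\CC_d$ and contain $K\cap U_Q$ for large $n$. By Corollary \ref{dim} their limit group $A_\infty$ is torsion-free of dimension $d$. By (L1) and (L3), the inclusions $K\cap U_Q\subset A_n\subset K$ and the maps $a\mapsto z_n^{-1}az_n$ induce homomorphisms
$$
\iota:K\cap U_Q\to A_\infty,\qquad \sigma:A_\infty\to K,\qquad \rho:A_\infty\to N.
$$
The composite $\sigma\iota$ is the inclusion, and $\rho\iota$ is trivial. We claim that $\iota$ is an isomorphism onto $\Delta=\ker\rho$.

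The image of $\rho$ contains $N\cap K\cap M_Q$ and $N\cap\bar U_Q$, because each element of these groups lies in $z_n^{-1}A_nz_n$ for large $n$. Hence $\dim\Delta\leq d-\dim\bar Q=\dim U_Q$. By Lemma \ref{geom}(3), every open subgroup $O\supset K\cap U_Q$ of $K$ contains $\sigma(\rho^{-1}(N_m))$ for large $m$. Hence $\sigma(\Delta)\subset K\cap U_Q$. So $\sigma:\Delta\to K\cap U_Q$ is a surjection with section $\iota$. Its kernel is zero-dimensional and torsion-free, hence trivial. This proves the claim.

By Theorem \ref{cont} the sequence $(\xi_n)$ defines a class $\xi\in H^i(A_\infty,X)$, where $X=\prod_\omega\check V$. Its restriction to $\rho^{-1}(N_m)$ corresponds to the restrictions of the $\xi_n$ to $K\cap z_nN_mz_n^{-1}$, which are nonzero for $n\geq m$. So $\xi$ has nonzero image in
$$
\varinjlim_mH^i(\rho^{-1}(N_m),X)=H^i(\Delta,X).
$$
Thus $\iota^*\xi\neq 0$. By the naturality in Theorem \ref{cont}, this is the assertion.
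\end{proof}

\section{Asymptotics and the filtration}\label{asym}

Fix $i$, and write $S=S^i(\ind_K^GV)$ and $W_Q=H^i(K\cap U_Q,\check V)$. We use the following model of $S$, from \cite[Prop.~2.4, Rem.~2.5, Cor.~3.3]{SS24}. Let $\FF(N)$ be the space of functions $\phi$ on $G$ such that
$$
\phi(g)\in H^i(K\cap gNg^{-1},\check V),\qquad \phi(kg\nu)=k_*\phi(g)\quad(k\in K,\ \nu\in N).
$$
The values of $\phi$ on a set of representatives for $K\backslash G/N$ can be prescribed freely. Then $S=\varinjlim_N\FF(N)$, where the transition maps restrict each value, and $G$ acts by right translation.

\subsection{The asymptotics maps}
Let $\phi\in\FF(N)$, $g\in G$ and $Q\in\QQ$. For deep $z\in\Lambda_Q$ the group $K\cap U_Q$ lies in $zgN(zg)^{-1}$. Since $W_Q$ is finite-dimensional, we may define
$$
(a_Q\phi)(g)=\big[\text{the germ of }z\mapsto\phi(zg)|_{K\cap U_Q}\big]\in W_Q\otimes_E\EE_Q.
$$
The function $a_Q\phi$ is right $N$-invariant and depends only on the class of $\phi$ in $S$. The map $a_Q$ commutes with right translation.

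The space $W_Q$ is the direct limit of the $H^i(O,\check V)$ over the open subgroups $O\supset K\cap U_Q$ of $K$. We can therefore fix one such subgroup $O_Q$, together with a linear section $w\mapsto\tilde w$ of the restriction map $H^i(O_Q,\check V)\to W_Q$.

\begin{lem}
The map $a_Q$ takes $S$ into $\Ind_{J_Q}^G(W_Q\otimes_E\EE_Q)$.
\end{lem}

\begin{proof}
By equivariance it suffices to check that $(a_Q\phi)(y)=y\cdot(a_Q\phi)(1)$ for all $\phi$, and for $y$ in each of $\Lambda_Q$, $K_Q$ and $\bar U_Q$. For $\Lambda_Q$ this is clear. For $y\in K_Q$ choose $u\in U_Q$ such that $k=uy$ lies in $K$. For deep $z$ we have $kz=uzy\in zyN$, so $\phi(zy)=k_*\phi(z)$. Restricting to $K\cap U_Q$ gives the desired equality.

Let $y\in\bar U_Q$, and put $w(z)=\phi(z)|_{K\cap U_Q}$. By Lemma \ref{geom}(3) we may shrink $N$ so that $K\cap zNz^{-1}\subset O_Q$ for deep $z$. The difference between $\phi(z)$ and the restriction of $\tilde w(z)$ vanishes on $K\cap U_Q$. By Lemma \ref{detect} there is then an $n$ such that it vanishes on $K\cap zN_nz^{-1}$ for deep $z$. After replacing $N$ by $N_n$, the class $\phi(z)$ is the restriction of $\tilde w(z)$ for deep $z$. For deep $z$ we also have $zyz^{-1}\in O_Q$, and $O_Q$ acts trivially on its own cohomology. So $\phi(zy)=(zyz^{-1})_*\phi(z)$ is again a restriction of $\tilde w(z)$, and its restriction to $K\cap U_Q$ is $w(z)$.
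\end{proof}

\subsection{Proof of Theorem \ref{structure}}
We define
$$
\Fil_j=\bigcap_{Q\in\QQ,\ \dim U_Q>j}\ker a_Q.
$$
This is an increasing chain of subrepresentations of $S$, equal to $S$ for $j=\dim(G/P)$. The maps $a_Q$ with $\dim U_Q=j$ embed $\Fil_j/\Fil_{j-1}$ into the direct sum of the corresponding full inductions. We must show that $\Fil_{-1}=0$, and that the image of this embedding is the direct sum of the compact inductions.

\smallskip\noindent\emph{Step 1: $\Fil_{-1}=0$.}
Say that a sequence $(g_n)$ \emph{detects} $\phi\in\FF(N)$ if $\phi(g_n)$ has nonzero restriction to $K\cap g_nN_ng_n^{-1}$ for all $n$. Any $\phi$ which is nonzero in $S$ is detected by some sequence. So it suffices to prove the following.
\begin{itemize}
\item[($*$)] If $(g_n)$ detects $\phi$, then $a_Q\phi\neq 0$ for some $Q\in\QQ$ with $\dim U_Q\geq\dim\fc(g_n)$.
\end{itemize}
Subsequences still detect $\phi$. We may therefore assume that $g_n=k_nz_nc_n$ as in Lemma \ref{geom}(1), with all $c_n$ in one coset $cN$. The inequality of dimensions follows from (\ref{conj}). Since $N_n$ is normal in $N$, the sequence $(z_nc)$ detects $\phi$ too. Lemma \ref{detect}, applied to $cNc^{-1}$, shows that $(a_Q\phi)(c)\neq 0$.

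\smallskip\noindent\emph{Step 2: If $\phi\in\Fil_j$ and $\dim U_Q=j$, then $a_Q\phi$ has compact support modulo $J_Q$.}
Suppose not, and let $\phi\in\FF(N)$. Since $\bar Q\backslash G$ is compact, we find $(a_Q\phi)(y_nx_n)\neq 0$, where the $x_n$ lie in a compact set and the $y_n\in M_Q$ leave every compact subset of $M_Q/\Lambda_Q$. By the Cartan decomposition of $M_Q$, the operator norm of $\Ad(y_n)$ on $\fm_Q$ tends to infinity. After passing to a subsequence, there are $X_n\to X\neq 0$ in $\fm_Q$ with $\Ad(y_n^{-1})X_n\to 0$.

A function with nonzero germ takes nonzero values at arbitrarily large depth. So we can choose $z_n\in\Lambda_Q$ such that $g_n=z_ny_nx_n$ has the following properties:
\begin{itemize}
\item $K\cap U_Q\subset g_nN_ng_n^{-1}$, and $\phi(g_n)|_{K\cap U_Q}\neq 0$;
\item the restriction of $\Ad(g_n^{-1})$ to $\fu_Q$ has norm at most $1/n$.
\end{itemize}
Then $(g_n)$ detects $\phi$, and $\fc(g_n)$ contains both $\fu_Q$ and $X$. By ($*$) we have $a_{Q'}\phi\neq 0$ for some $Q'$ with $\dim U_{Q'}>j$. This contradicts $\phi\in\Fil_j$.

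\smallskip\noindent\emph{Step 3: Surjectivity.}
Fix $Q$ with $\dim U_Q=j$, a class $w\in W_Q$, and a function $\varepsilon:\Lambda_Q\to E$. Take $N$ and $r$ as in Lemma \ref{geom}(3) for $O_Q$; any smaller $N$ will also do. For $z\in\Lambda_Q$ of depth at least $r$, the double cosets $KzN$ are distinct and $K\cap zNz^{-1}\subset O_Q$. So there is a $\phi\in\FF(N)$, supported on the union of these double cosets, with
$$
\phi(z)=\varepsilon(z)\,\tilde w|_{K\cap zNz^{-1}}.
$$
Clearly $(a_Q\phi)(1)=w\otimes\varepsilon$.

Suppose that $(a_{Q'}\phi)(g)\neq 0$ with $\dim U_{Q'}\geq j$. Then there are relations $z_n'g\nu_n=k_nz_n$, in which $z_n'\to\infty$ in $\Lambda_{Q'}$, the $z_n\in\Lambda_Q$ have depth at least $r$, and the sequences $\nu_n\in N$ and $k_n\in K$ converge. By (\ref{conj}) the space $\fc(z_n)$ has dimension $\dim U_{Q'}\geq j$. It is contained in $\fu_Q$ because $r\geq 1$. Hence it equals $\fu_Q$, which forces $z_n\to\infty$. Lemma \ref{geom}(2) now gives $Q'=Q$ and $g\in J_QN$.

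Thus $\phi\in\Fil_j$, and its image in the direct sum has only a $Q$-component. That component is the $N$-invariant function supported on $J_QN$ with value $w\otimes\varepsilon$ at $1$. As $w$ and $\varepsilon$ vary and $N$ shrinks, the translates of these functions span $\ind_{J_Q}^G(W_Q\otimes_E\EE_Q)$. This completes the proof. \qed

\section{Two remaining questions}

Theorem \ref{main} is false without a finiteness assumption on $V$. If $K$ is compact open and $V=C^\infty(K,E)$, then $\ind_K^GV=\ind_{\{1\}}^GE$, and by the theorem its only nonzero dual is in degree $d$. For an admissible $V$ of canonical dimension $\delta$ there is a natural candidate for a bound. We have not proved it, because Theorem \ref{cont} only applies to coefficients of bounded level.

\begin{quest}
Is $S^i(\ind_H^GV)=0$ for all $i>b(G/H)+\delta$?
\end{quest}

We have also not determined the action of Hecke operators on the higher smooth duals, a problem raised in the introduction of \cite{Sor19}.

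\begin{quest}
Can the action of $\mathrm{End}_G(\ind_K^GV)$ on $S^i(\ind_K^GV)$ be described, through the maps $a_Q$, by Satake transforms with coefficients in $H^i(K\cap U_Q,\check V)$?
\end{quest}

\appendix

\section{Limits of pro-$p$ groups of bounded rank}\label{app}

This appendix uses only the facts (F1)--(F3) of Section \ref{not}. For a finitely generated pro-$p$ group $A$, let $\Phi A$ be its Frattini subgroup and $\Phi^jA$ the $j$th iterate. Continuous homomorphisms respect these subgroups. An open subgroup of index at most $p^j$ contains $\Phi^jA$, since it is reached from $A$ by at most $j$ steps of index $p$. If $A$ has rank at most $d$, then $[A:\Phi^jA]\leq p^{dj}$.

\subsection{The limit group}
Let $(A_n)$ be a sequence in $\CC_d$. For fixed $j$ the groups $A_n/\Phi^jA_n$ have bounded order. Their ultraproduct $\Gamma_j$ is therefore a finite $p$-group, isomorphic to almost all of them. We call
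$$
A_\infty=\varprojlim_j\Gamma_j
$$
the \emph{limit group} of the sequence. It is a pro-$p$ group of rank at most $d$, and $\prod_\omega A_n\to A_\infty$ has dense image. The construction has the following properties.
\begin{itemize}
\item[(L1)] Continuous homomorphisms $A_n'\to A_n$, given for almost all $n$, induce a continuous homomorphism $A_\infty'\to A_\infty$. The limit group of a constant sequence $A$ is $A$.
\item[(L2)] If $A_n'\subset A_n$ are open subgroups of bounded index, then $A_\infty'$ is an open subgroup of $A_\infty$.
\item[(L3)] Let $\Gamma$ be a profinite group and $f_n:A_n\to\Gamma$ continuous homomorphisms. Then $(a_n)\mapsto\lim_\omega f_n(a_n)$ induces a continuous homomorphism $f:A_\infty\to\Gamma$. Its image is $\lim_\omega f_n(A_n)\in\Sub(\Gamma)$. For an open subgroup $\Gamma'\subset\Gamma$, the limit group of $(f_n^{-1}(\Gamma'))$ is $f^{-1}(\Gamma')$.
\end{itemize}
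Property (L1) is clear. For (L2), if the indices are at most $p^k$ then $\Phi^{j+k}A_n\subset\Phi^jA_n'\subset\Phi^jA_n$. So $A_\infty'$ is the closure of the image of $\prod_\omega A_n'$ in $A_\infty$, which is the preimage of a subgroup of $\Gamma_k$. For (L3), let $\Gamma'$ be open and normal. The subgroups $f_n^{-1}(\Gamma')$ have bounded index, so they contain $\Phi^jA_n$ for a fixed $j$. The ultraproduct of the maps $A_n/\Phi^jA_n\to\Gamma/\Gamma'$ is a map $\Gamma_j\to\Gamma/\Gamma'$, which has the same image as almost all of them. Letting $\Gamma'$ shrink gives $f$ and its image. The last assertion follows from (L2), since $\lim_\omega f_n(a_n)$ lies in an open subgroup if and only if almost all $f_n(a_n)$ do.

A sequence $(X_n)$ of smooth $E$-representations of the $A_n$ has \emph{bounded level} if there is a $j$ such that $\Phi^jA_n$ acts trivially on $X_n$ for all $n$. Then $A_\infty$ acts on $X_\infty=\prod_\omega X_n$ through $\Gamma_j$. A sequence of bounded dimension has bounded level. Indeed $A_n$ acts by unipotent upper triangular matrices in a suitable basis, and the group of these matrices has a normal series of length at most $\dim X_n$ with elementary abelian quotients.

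\subsection{Continuity of cohomology}

\begin{lem}\label{efface}
Let $A\in\CC_d$, and let $X$ be a representation on which $\Phi^jA$ acts trivially. For $k>j+c(d)$ and $i>0$, the restriction map $H^i(A,X)\to H^i(\Phi^kA,X)$ is zero.
\end{lem}

\begin{proof}
By (F1) the group $\Phi^jA$ has a uniform open subgroup $A'$ of index at most $p^{c(d)}$. Then $\Phi^kA\subset\Phi A'$. By (F2) we have $H^i(A',X)=\bigwedge^i\Hom(A',\F_p)\otimes X$, and every homomorphism $A'\to\F_p$ kills $\Phi A'$.
\end{proof}

\begin{thm}\label{cont}
For a sequence $(X_n)$ of bounded level there are isomorphisms
$$
H^i(A_\infty,X_\infty)\overset{\sim}{\longrightarrow}{\prod}_\omega H^i(A_n,X_n).
$$
They are natural in $(X_n)$, and compatible with pullback along homomorphisms as in {\rm(L1)}.
\end{thm}

\begin{proof}
Let $C^\bullet$ denote continuous cochains. Since $\Gamma_j$ is finite, for large $j$ we have maps of complexes
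$$
C^\bullet(\Gamma_j,X_\infty)={\prod}_\omega C^\bullet(A_n/\Phi^jA_n,X_n)\longrightarrow{\prod}_\omega C^\bullet(A_n,X_n).
$$
The direct limit over $j$ of the left-hand side is $C^\bullet(A_\infty,X_\infty)$. This defines the maps in the theorem and shows their naturality. They form a morphism of $\delta$-functors on the abelian category of sequences of bounded level, and it is an isomorphism in degree zero. It remains to see that both $\delta$-functors are effaceable, hence universal.

For large $k$ embed $X_n$ into $I_n=\Ind_{\Phi^kA_n}^{A_n}X_n$. The sequence $(I_n)$ has bounded level, and $I_\infty$ is induced from the restriction of $X_\infty$ to $\ker(A_\infty\to\Gamma_k)$. By Shapiro's lemma, the embedding induces restriction to the groups $\Phi^kA_n$ on the right-hand side, and restriction to this kernel on the left-hand side. For large $k$ the first map is zero in positive degrees by Lemma \ref{efface}. So is the second, by the same lemma applied to a uniform open subgroup of $A_\infty$.
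\end{proof}

\begin{cor}\label{dim}
If all $A_n$ have dimension $h$, then $A_\infty$ lies in $\CC_d$ and has dimension $h$.
\end{cor}

\begin{proof}
Apply Theorem \ref{cont} with trivial coefficients. By (F3) we find that $H^h(A_\infty,\F_p)\neq 0$ and $H^{h+1}(A_\infty,\F_p)=0$. So the pro-$p$ group $A_\infty$ has cohomological dimension $h$, and in particular it is torsion-free. Now (F3) applies to $A_\infty$ and shows that $\dim A_\infty=h$.
\end{proof}

\end{document}
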